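\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[A homogeneity criterion for real hypersurfaces]
{A homogeneity criterion for real hypersurfaces\\ with constant principal curvatures\\ in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real hypersurface with constant principal curvatures in a nonflat complex space form is an open part of a homogeneous hypersurface if and only if its Hopf vector field is orthogonal to some principal curvature space. Homogeneity also follows if some nonzero principal curvature is multiple.

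In particular, we classify the hypersurfaces with constant principal curvatures whose Hopf vector field has at most four nontrivial projections onto the principal curvature spaces, and those with an even number of principal curvatures. In $\C H^n$, the only case left open is that of $2n-1$ simple principal curvatures, all with nontrivial projection.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A hypersurface of a Riemannian manifold is homogeneous if it is an orbit of a group of ambient isometries. It is isoparametric if it and its nearby parallel hypersurfaces have constant mean curvature. Homogeneous hypersurfaces are isoparametric and have constant principal curvatures. By a theorem of Cartan, the last two properties are equivalent in real space forms; see \cite{CR15} for an account of that theory.

The equivalence fails in the complex projective space $\C P^n(c)$ and in the complex hyperbolic space $\C H^n(c)$, where $c\neq0$ is the holomorphic sectional curvature. Both families contain isoparametric hypersurfaces with nonconstant principal curvatures, and isoparametric hypersurfaces are by now well understood in them \cite{Wa82}, \cite{Do16}, \cite{DDS17}. Much less is known about the other property. Every known real hypersurface with constant principal curvatures in these spaces is an open part of a homogeneous one, and it is a long-standing question whether there are others; see \cite{BD09}, \cite{GTY15} and the problem list in \cite{DDS21}.

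Two integers have been used to approach this question. Let $M$ be a connected real hypersurface with constant principal curvatures, $\xi$ a unit normal field, and $J$ the complex structure. The first integer is the number $g$ of distinct principal curvatures. For the second, let $h(p)$ count the principal curvature spaces at $p$ onto which the Hopf vector $J\xi_p$ projects nontrivially, and put $h=\max_p h(p)$. Since $M$ is real analytic, $h(p)=h$ on an open dense set. We have $1\leq h\leq g\leq 2n-1$, and $M$ is called Hopf if $h=1$.

Homogeneous hypersurfaces were classified by Takagi \cite{Ta73} in $\C P^n(c)$ and by Berndt and Tamaru \cite{BT07} in $\C H^n(c)$; they satisfy $g\leq5$ and $h\leq3$. Conversely, $M$ is known to be an open part of a homogeneous hypersurface if $g\leq3$, by work of Takagi \cite{Ta75}, Wang \cite{Wa83}, Montiel \cite{Mo85}, and Berndt and D\'{\i}az-Ramos \cite{BD06}, \cite{BD07}. The same was proved for $h=1$ by Kimura \cite{Ki86} and Berndt \cite{Be89}, and for $h=2$ by D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez \cite{DD11}. As far as we know, the cases $g=4$ and $h=3$ have remained open.

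In this paper we replace the hypothesis $h\leq 2$ of \cite{DD11} by a condition that puts no bound on $g$ or $h$ and is also necessary for homogeneity. We write $\nu(m)$ for the number of integers $j$ with $0<j\leq m$ and $j\equiv0,1,2,4\pmod 8$.

\begin{maintheorem}
Let $M$ be a connected real hypersurface with constant principal curvatures in $\C P^n(c)$ or $\C H^n(c)$, $n\geq2$.
\begin{enumerate}[{\rm (a)}]
\item $M$ is an open part of a homogeneous hypersurface if and only if $h<g$.
\item If $M$ is not an open part of a homogeneous hypersurface, then $h=g$ is odd and at least $5$, every nonzero principal curvature is simple, and either
\begin{enumerate}[{\rm (i)}]
\item $g=2n-1$, or
\item $c>0$, $M$ is minimal, $0$ is a principal curvature of odd multiplicity $m=2n-g\geq3$, and $2^{\nu(m-1)+1}$ divides $g+1$. In particular, $g\equiv7\pmod 8$ and $g>2n-1-2\log_2n$.
\end{enumerate}
\end{enumerate}
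\end{maintheorem}

The submanifolds $W^{2n-k}_\varphi$ that appear in the next statement are recalled in \S\ref{secExamples}.

\begin{corollary}\label{thCorollary}
Let $M$ be as in the Main Theorem.
\begin{enumerate}[{\rm (a)}]
\item $M$ is an open part of a homogeneous hypersurface if $h\leq2n-2$ and either $c<0$ or $M$ is not minimal. The same holds, with no further assumption, if $h\leq4$, if $h\leq2n-1-2\log_2n$, or if $g$ or $h$ is even.
\item If $h=3$, then $c<0$ and $M$ is congruent to an open part of a tube around $W^{2n-k}_\varphi$, with $\varphi\in(0,\pi/2)$ and $k\in\{2,\dots,n-1\}$ even. The value $h=4$ does not occur.
\item If $g=4$, then $c<0$ and $M$ is congruent to an open part of a tube around $W^{2n-2}_\varphi$, $\varphi\in(0,\pi/2)$, or of a tube of radius $r\neq\log(2+\sqrt3)/\sqrt{-c}$ around $W^{2n-k}_{\pi/2}$, $k\in\{2,\dots,n-1\}$.
\end{enumerate}
\end{corollary}

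We know of no hypersurface as in (i) or (ii) of the Main Theorem, but we have not been able to exclude these two cases, so the general question is not settled here. An example in $\C P^n(c)$ would lift to a non-isoparametric hypersurface of a sphere with constant mean and scalar curvatures; see \cite{GTY15} for this link with Chern's conjecture.

Our method differs from that of \cite{BD06} and \cite{DD11}, which rests on the Gauss and Codazzi equations. Following Wang \cite{Wa82} (see also \cite{GTY15}, \cite{DDS17}), we lift $M$ to the sphere or the anti-de Sitter space. A principal direction orthogonal to $J\xi$ gives a constant principal curvature of the lift, and hence a focal submanifold whose second fundamental form depends linearly on the normal vector. Comparing antipodal normal vectors is the classical way to obtain Cartan's formula \cite{No73}, \cite{Mu80}. In our situation the other principal curvatures of the lift are not known to be constant. The main new point is that the comparison still determines the characteristic polynomial of the lifted shape operator from that of $M$, up to one parameter. We then show that this parameter cannot vary. Thus $M$ is isoparametric, and known results apply. A few values of the principal curvature need separate arguments. For the value $0$ in $\C P^n(c)$ we use a topological argument of the kind that Lax \cite{La82} and Friedland, Robbin and Sylvester \cite{FRS84} applied to eigenvalue crossings.

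Section~\ref{secPreliminaries} deals with the Hopf map and lists the results that we quote. The Main Theorem is proved in Section~\ref{secProof}. We study the focal submanifold in \S\ref{secSetup} and \S\ref{secFibre}, and obtain the antipodal identity in \S\ref{secAntipodal}. The possible values of the principal curvature are discussed in \S\ref{secSpecial}--\ref{secZero}, and we conclude in \S\ref{secEnd}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{secPreliminaries}

We rescale the metric so that $c=4\eps$ with $\eps=\pm1$. Throughout, $M$ is a connected real hypersurface with constant principal curvatures and shape operator $S$. Passing to a double cover if necessary, we assume that $\xi$ is globally defined. Having constant mean curvature, $M$ is real analytic \cite{Mo58}. For a principal curvature $\mu$, we denote its eigenspace by $T_\mu$ and its multiplicity by $m_\mu$.

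\subsection{The Hopf map}\label{secHopf}

Let $\E$ be $\C^{n+1}$, regarded as a real vector space with complex structure $J$ and inner product
\[
\langle x,y\rangle=\operatorname{Re}\,(\eps x_0\bar y_0+x_1\bar y_1+\dots+x_n\bar y_n).
\]
The complex space form is the quotient of $\{x\in\E:\langle x,x\rangle=\eps\}$ by the circle action. Let $\tilde M$ be the preimage of $M$. We denote its points by $x$ and the horizontal lift of the unit normal again by $\xi$, and we put
\[
V=Jx,\qquad U=-J\xi,\qquad \cH=\{x,Jx,\xi\}^\perp .
\]
Then $T_x\tilde M=\R V\oplus\cH$ and $\langle V,V\rangle=\eps$. The Euclidean space $\cH$ is identified with the tangent space of $M$, and $U\in\cH$ is a unit vector. The shape operator $\tilde S=-\xi_*$ of $\tilde M$ is self-adjoint and satisfies
\begin{equation}\label{eqLift}
\tilde SV=U,\qquad \tilde SX=SX+\eps\langle X,U\rangle V\quad(X\in\cH).
\end{equation}
In particular, $\tilde S$ and $S$ have the same trace.

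Let $U_\mu$ be the projection of $U$ onto $T_\mu$ and $b_\mu=\lVert U_\mu\rVert$. The functions $b_\mu^2$ are analytic on $M$, their sum is $1$, and exactly $h$ of them are not identically zero. We encode them in the rational function
\[
\beta(z)=\langle(z-S)^{-1}U,U\rangle=\sum_\mu\frac{b_\mu^2}{z-\mu}.
\]
We say that $\beta$ is \emph{constant on $M$} if it does not depend on the point of $M$. By \eqref{eqLift}, the operator $z-\tilde S$ maps $V+(z-S)^{-1}U$ to $(z-\eps\beta(z))V$. Hence
\begin{equation}\label{eqSchur}
\det(z-\tilde S)=(z-\eps\beta(z))\det(z-S),\qquad
\langle(z-\tilde S)^{-1}V,V\rangle=\frac{\eps}{z-\eps\beta(z)}.
\end{equation}

\begin{lemma}\label{thCS}
Let $\beta(z)=\sum a_\mu/(z-\mu)$ be a finite sum with $\mu\in\R$, $a_\mu\geq0$ and $\sum a_\mu=1$. If $z_0\in\R$ is a zero of $z+\beta(z)$, then $z_0^2\leq-\beta'(z_0)$, and the inequality is strict if $\beta$ has more than one pole. In particular, a multiple real zero $z_0$ satisfies $|z_0|\leq1$, and $|z_0|<1$ if $\beta$ has more than one pole.
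\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $z_0^2=\beta(z_0)^2\leq\sum a_\mu/(z_0-\mu)^2=-\beta'(z_0)$, with equality only if there is a single pole. At a multiple zero, $\beta'(z_0)=-1$.
\end{proof}

\subsection{Examples and known results}\label{secExamples}

Homogeneous hypersurfaces of $\C P^n(c)$ are Hopf and have $g\in\{2,3,5\}$ \cite{Ta73}.

To describe those of $\C H^n(c)$, identify this space with the solvable Iwasawa group of $SU(1,n)$. Its Lie algebra is $\g a\oplus\g g_\alpha\oplus\g g_{2\alpha}$, where $\g g_\alpha\cong\C^{n-1}$. Let $\g w\subset\g g_\alpha$ be a real subspace whose orthogonal complement has dimension $k$ and constant K\"ahler angle $\varphi\in(0,\pi/2]$; then $k$ is even if $\varphi<\pi/2$. The connected subgroup with Lie algebra $\g a\oplus\g w\oplus\g g_{2\alpha}$ is the Berndt--Br\"uck submanifold $W^{2n-k}_\varphi$ \cite{BB01}. By \cite{BT07} and \cite{BD09}, the homogeneous hypersurfaces of $\C H^n(c)$ are, up to congruence:
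\begin{itemize}
\item horospheres and tubes around a totally geodesic $\C H^k$ or $\R H^n$, with $h=1$ and $g\in\{2,3\}$;
\item $W^{2n-1}_{\pi/2}$ and its equidistant hypersurfaces, with $h=2$ and $g=3$;
\item tubes around $W^{2n-k}_{\pi/2}$, $2\leq k\leq n-1$, with $h=2$; here $g=3$ for the radius $\log(2+\sqrt3)/\sqrt{-c}$ and $g=4$ otherwise;
\item tubes around $W^{2n-k}_\varphi$, $\varphi<\pi/2$, $2\leq k\leq n-1$, with $h=3$; here $g=4$ if $k=2$ and $g=5$ otherwise.
\end{itemize}
Thus every homogeneous hypersurface satisfies $h<g$.

\begin{theorem}\label{thKnown}
A connected real hypersurface with constant principal curvatures in $\C P^n(c)$ or $\C H^n(c)$, $n\geq2$, is an open part of a homogeneous hypersurface in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $g\leq3$ \cite{Ta75}, \cite{Wa83}, \cite{Mo85}, \cite{BD06}, \cite{BD07};
\item $h(p)=1$ for all $p$ \cite{Ki86}, \cite{Be89}, or $h(p)=2$ for all $p$ \cite{DD11};
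\item it is isoparametric; see \cite{Wa82} with \cite{Ki86}, as summarized in \cite[\S1]{GTY15}, for $c>0$, and \cite[Corollary 1.3]{DDS17} for $c<0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{thReduction}
If $M$ is not an open part of a homogeneous hypersurface, then $\beta$ is not constant on $M$, $h\geq3$ and $g\geq4$.
\end{proposition}

\begin{proof}
Suppose that $\beta$ is constant on $M$. By \eqref{eqSchur}, so is the characteristic polynomial of $\tilde S$. The parallel hypersurface to $M$ at distance $t$ lifts to $ax+b\xi$, where $(a,b)=(\cos t,\sin t)$ if $\eps=1$ and $(a,b)=(\cosh t,\sinh t)$ if $\eps=-1$. This lift has shape operator $(\eps b+a\tilde S)(a-b\tilde S)^{-1}$, whose trace is constant. So $M$ is isoparametric, and Theorem~\ref{thKnown}(iii) gives a contradiction.

If $h\leq2$, then Theorem~\ref{thKnown}(ii) applies to an open subset of $M$. Then $\beta$ is constant on that subset, and on all of $M$ by analyticity. Hence $h\geq3$. Finally, $g\geq4$ by Theorem~\ref{thKnown}(i).
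\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}\label{secProof}

Until \S\ref{secEnd} we assume that $M$ is \emph{not} an open part of a homogeneous hypersurface, so that Proposition~\ref{thReduction} applies. We call a principal curvature $\lambda$ \emph{admissible} if $m_\lambda\geq2$ or $b_\lambda\equiv0$. In either case $T_\lambda\cap U^\perp\neq0$ at every point. Our aim is to show that an admissible principal curvature can exist only if $\eps=1$ and $\lambda=0$.

\subsection{Notation and setup}\label{secSetup}

Fix an admissible $\lambda$ and put
\[
\kappa=\lambda^2+\eps,\qquad Q=\tilde S-\lambda,\qquad f=\xi+\lambda x\colon\tilde M\to\E .
\]
Then $f_*=-Q$, $QV=-Jf$ and $\langle f,f\rangle=\eps\kappa$. The variables $s$ and $z$ will always be related by $z=\lambda+1/s$. We define
\[
q(s)=1-\lambda s+\kappa s^2,\qquad
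\Pi(s)=\det\bigl(1-s(S-\lambda)\bigr)=\prod_{\mu\neq\lambda}\bigl(1-(\mu-\lambda)s\bigr)^{m_\mu}.
\]
The polynomial $\Pi$ does not depend on the point. It has degree $2n-1-m_\lambda$, all its roots are real, and $\Pi(0)=1$.

Let $\ell$ be the maximal rank of $Q$. We call a point \emph{generic} if $Q$ has rank $\ell$ there and $h$ of the $b_\mu$ are nonzero. Generic points form an open dense set. For $X\in\cH$ and $a\in\R$, \eqref{eqLift} gives
\begin{equation}\label{eqKernel}
Q(X+aV)=(S-\lambda)X+aU+(\eps\langle X,U\rangle-\lambda a)V.
\end{equation}
Hence $\ker Q\cap\cH=T_\lambda\cap U^\perp$, and exactly one of the following holds at all generic points.
\begin{enumerate}[{\rm (I)}]
\item $b_\lambda\neq0$. Then $\ker Q=T_\lambda\cap U^\perp$ and $\ell=\deg\Pi+2$.
\item $b_\lambda=0$ and $\eps\beta(\lambda)\neq\lambda$. Then $\ker Q=T_\lambda$ and $\ell=\deg\Pi+1$.
\item $b_\lambda=0$ and $\eps\beta(\lambda)=\lambda$. Then $\ker Q=T_\lambda\oplus\R Y$ and $\ell=\deg\Pi$, where $Y=V+\sum_{\mu\neq\lambda}U_\mu/(\lambda-\mu)$ satisfies $\langle Y,Y\rangle=\eps-\beta'(\lambda)$.
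\end{enumerate}

Let $p\in\tilde M$ be generic. Near $p$, the map $f$ is a submersion onto an $\ell$-dimensional submanifold $F$ of $\E$. Put
\[
f_0=f(p),\qquad v=Jf_0,\qquad \cT=T_{f_0}F,\qquad \cN=\cT^\perp\subset\E .
\]
Thus $\cT$ is the image of $Q$ at $p$, it contains $v$, and $\cN=\R p\oplus\R\xi_p\oplus\ker Q$. Let $I$ be the restriction of the inner product to $\cT$. It is nondegenerate exactly when $\ker Q$ is. This holds in cases (I) and (II), and in case (III) if $\langle Y,Y\rangle\neq0$.

For $y\in\cN$ we have the symmetric bilinear form $R_y(Z,Z')=\langle\partial_ZZ',y\rangle$ on $\cT$, where $\partial$ is the flat connection of $\E$ and $Z'$ is extended to a tangent field of $F$. It depends linearly on $y$. Let $\cL$ be the fibre of $f$ through $p$ in a small neighbourhood of $p$, and let
\[
\Sigma=\{x\in\cN:\langle x,x\rangle=\eps,\ \langle x,f_0\rangle=\eps\lambda\}.
\]

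\begin{lemma}\label{thFocal}
The set $\Sigma$ is an analytic manifold and $\cL$ is an open subset of it. For $Z\in\cT$, $y\in\cN$, $x\in\cL$ and $X\in T_x\tilde M$ we have
\begin{equation}\label{eqFocal}
R_{f_0}=-I,\qquad R_y(Z,v)=-\langle Z,Jy\rangle,\qquad R_x(Z,QX)=\langle Z,X\rangle .
\end{equation}
In particular, $R_x$ is nondegenerate for $x\in\cL$.
\end{lemma}

\begin{proof}
For $x\in\Sigma$, the vector $\xi_x=f_0-\lambda x\in\cN$ is a unit vector orthogonal to $x$. So $x$ and $f_0$ span a nondegenerate plane of $\cN$, and $\Sigma$ is a manifold of dimension $\dim\cN-2=2n-\ell=\dim\cL$. For $x\in\cL$ we have $\cT=Q(T_x\tilde M)\subset T_x\tilde M$. Hence $\cL\subset\Sigma$.

The first formula follows by differentiating $\langle Z',f\rangle=0$ for a tangent field $Z'$ of $F$. The second holds because $Jf$ is a tangent field of $F$ with $\partial_Z(Jf)=JZ$. For the third, differentiate $\langle Z'\circ f,x\rangle=0$ on $\tilde M$ in the direction $X$ and use $f_*=-Q$. The last assertion follows from the third formula, since $T_x\tilde M$ is nondegenerate and contains $\cT$.
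\end{proof}

\subsection{The shape operator along a fibre}\label{secFibre}

We now use \eqref{eqFocal} to extend $S$ from $\cL$ to $\Sigma$. Fix a basis $Z_1,\dots,Z_\ell$ of $\cT$, regard $I$ and $R_x$ as matrices, and let $\mathbf v$ be the column with entries $\langle Z_i,v\rangle$. The functions
\[
D_x(s)=\det(R_x-sI),\qquad G_x(s)=\eps\,\mathbf v^{t}\adj(R_x-sI)\,\mathbf v,\qquad \delta(x)=\det R_x
\]
are polynomials in $s$ and $x\in\cN$.

For $x\in\Sigma$ put
\[
\xi_x=f_0-\lambda x,\qquad V_x=Jx,\qquad U_x=-J\xi_x,\qquad \tilde T_x=\{x,\xi_x\}^\perp,\qquad \cH_x=\tilde T_x\cap V_x^\perp .
\]
Since $\langle\xi_x,Jx\rangle=-\langle v,x\rangle=0$, we have $\tilde T_x=\R V_x\oplus\cH_x$, where $\cH_x$ is Euclidean and $U_x\in\cH_x$ is a unit vector. Also $\cT\subset\tilde T_x$.

If $\delta(x)\neq0$, define $Q_x\colon\tilde T_x\to\cT$ by
\begin{equation}\label{eqQx}
R_x(Z,Q_xX)=\langle Z,X\rangle\quad\text{for all }Z\in\cT .
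\end{equation}
This is a self-adjoint endomorphism of $\tilde T_x$ with image $\cT$ and kernel $\cN\cap\tilde T_x$. By \eqref{eqFocal}, $Q_xV_x=-v=U_x-\lambda V_x$. Therefore $\lambda+Q_x$ has the form \eqref{eqLift} for a unique self-adjoint operator $S_x$ on $\cH_x$. We define $\beta_x$ and $\Pi_x$ from $S_x$ and $U_x$ as before. Formulas \eqref{eqSchur} and \eqref{eqKernel} hold for these objects, and for $x\in\cL$ they coincide with those of $\tilde M$.

\begin{lemma}\label{thAlgebra}
If $x\in\Sigma$ and $\delta(x)\neq0$, then
\begin{gather}
D_x(s)/\delta(x)=\det(1-sQ_x)=\Pi_x(s)\,s\,(z-\eps\beta_x(z)),\label{eqD}\\
q(s)D_x(s)+s^3G_x(s)=\delta(x)\Pi_x(s).\label{eqG}
\end{gather}
\end{lemma}

\begin{proof}
We omit the subscript $x$. By \eqref{eqQx}, $(R-sI)(Z,Z')=R(Z,(1-sQ)Z')$ for $Z,Z'\in\cT$. Since $Q$ has image $\cT$, the determinant of $1-sQ$ is the same on $\cT$ as on $\tilde T$. This proves the first equality in \eqref{eqD}. The second follows from \eqref{eqSchur}, as $1-sQ=s\,(z-\lambda-Q)$.

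Next, the solution $Z'\in\cT$ of $(R-sI)(\,\cdot\,,Z')=\langle\,\cdot\,,v\rangle$ is $Z'=(1-sQ)^{-1}Qv$. Using $v=-QV$ we obtain
\[
s^3\frac{G}{D}=\eps\langle s^3Q^3(1-sQ)^{-1}V,V\rangle
=\eps\langle(1-sQ)^{-1}V,V\rangle-\eps\langle(1+sQ+s^2Q^2)V,V\rangle .
\]
We have $\langle V,V\rangle=\eps$, $\langle QV,V\rangle=-\eps\lambda$ and $\langle Q^2V,V\rangle=\eps\kappa$. So, by \eqref{eqSchur}, the right-hand side equals $1/\bigl(s(z-\eps\beta(z))\bigr)-q(s)$. Together with \eqref{eqD}, this gives \eqref{eqG}.
\end{proof}

On $\cL$ we have $\Pi_x=\Pi$, and hence
\begin{equation}\label{eqMaster}
q(s)D_x(s)+s^3G_x(s)=\delta(x)\Pi(s).
\end{equation}
Let $\Sigma^0$ be the connected component of $\Sigma$ containing $p$.

\begin{proposition}\label{thContinuation}
For every $x\in\Sigma^0$ we have $\delta(x)\neq0$, and $S_x$ has the same eigenvalues and multiplicities as $S$.
\end{proposition}

\begin{proof}
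By analyticity, \eqref{eqMaster} holds on $\Sigma^0$, and $\delta\neq0$ on a dense subset of $\Sigma^0$. On that subset \eqref{eqG} gives $\Pi_x=\Pi$, which is the claim about eigenvalues.

Given any $x\in\Sigma^0$, take $x_j\to x$ with $\delta(x_j)\neq0$. The operators $S_{x_j}$ are self-adjoint on Euclidean spaces and have a fixed spectrum, so they are bounded. By \eqref{eqLift}, a subsequence of $Q_{x_j}$ converges to a map $\tilde T_x\to\cT$ that satisfies \eqref{eqQx}. As in Lemma~\ref{thFocal}, it follows that $R_x$ is nondegenerate.
\end{proof}

\subsection{The antipodal identity}\label{secAntipodal}

Choose a unit vector $e\in T_\lambda\cap U^\perp$ at $p$; then $e\in\cN$. In this subsection we assume $\kappa\neq0$. Consider the conic
\begin{equation}\label{eqConic}
x(\zeta)=\frac\lambda\kappa f_0+\zeta n_++\zeta^{-1}n_-,\qquad
n_\pm=\frac12\Bigl(p-\frac\lambda\kappa f_0\pm\frac{e}{\sqrt{-\kappa}}\Bigr),\qquad \zeta\in\C\setminus\{0\},
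\end{equation}
in $\cN\otimes\C$. Here the inner product is extended bilinearly, and $J$ and $y\mapsto R_y$ are extended linearly. The vectors $n_\pm$ are null and orthogonal to $f_0$, and $2\langle n_+,n_-\rangle=1/\kappa$. So $x(\zeta)$ satisfies the equations of $\Sigma$, and $x(1)=p$.

By the \emph{real branch} of the conic we mean the points with $|\zeta|=1$ if $\kappa>0$, and those with $\zeta>0$ if $\kappa<0$. It lies in $\Sigma^0$, and an arc of it lies in $\cL$. Along the conic, both sides of \eqref{eqMaster} are Laurent polynomials in $\zeta$. Hence \eqref{eqMaster} holds on the whole conic.

The construction of $S_x$ and the proof of Lemma~\ref{thAlgebra} are purely algebraic, so they also apply at the complex points of the conic where $\delta\neq0$. At those points $S_x$ is self-adjoint for a nondegenerate complex bilinear form, it depends holomorphically on $\zeta$, and $\Pi_x=\Pi$.

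Put
\[
\sigma=-\frac{2\lambda}{\kappa},\qquad s^*=\sigma-s,\qquad x^*=\frac{2\lambda}{\kappa}f_0-x,
\]
so that $x(\zeta)^*=x(-\zeta)$.

\begin{proposition}\label{thAntipodal}
For every point $x$ of the conic,
\begin{equation}\label{eqAntipodal}
\Delta(s)D_x(s)=\delta(x)(s^*)^3\,\Pi(s)+(-1)^\ell\delta(x^*)s^3\,\Pi(s^*),
\end{equation}
where
\[
\Delta(s)=\sigma^3-\sigma\,\frac{\lambda^2+3\eps}{\kappa}\,ss^*.
\]
\end{proposition}

\begin{proof}
Since $R_{f_0}=-I$, we have $R_{x^*}-s^*I=-(R_x-sI)$. Thus $D_{x^*}(s^*)=(-1)^\ell D_x(s)$ and $G_{x^*}(s^*)=(-1)^{\ell-1}G_x(s)$. Equation \eqref{eqMaster} at $(x^*,s^*)$ therefore reads
\[
q(s^*)D_x(s)-(s^*)^3G_x(s)=(-1)^\ell\delta(x^*)\Pi(s^*).
\]
Multiply this by $s^3$ and add $(s^*)^3$ times \eqref{eqMaster}. This gives \eqref{eqAntipodal} with
\[
\Delta=q(s)(s^*)^3+q(s^*)s^3=(\kappa\sigma+2\lambda)(ss^*)^2-\sigma(\lambda\sigma+3)ss^*+\sigma^3 .
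\]
Finally, $\kappa\sigma+2\lambda=0$ and $\lambda\sigma+3=(\lambda^2+3\eps)/\kappa$.
\end{proof}

\subsection{The values $0$ and $\pm1$ in complex hyperbolic spaces}\label{secSpecial}

Proposition~\ref{thAntipodal} is not available if $\kappa=0$, and it says nothing about $D_x$ if $\lambda=0$. When $\eps=-1$, we treat both cases by going to infinity in $\Sigma^0$.

\begin{proposition}\label{thSpecial}
If $\eps=-1$, then $\lambda\notin\{0,1,-1\}$.
\end{proposition}

\begin{proof}
Suppose first that $\lambda=\pm1$. The form $I$ is nondegenerate: in case (III), Lemma~\ref{thCS} and $h\geq3$ give $\langle Y,Y\rangle=-1-\beta'(\lambda)>0$. Since $f_0$ is null, the parabola $x(t)=p+te+\frac12\lambda t^2f_0$ lies in $\Sigma^0$. Along it,
\[
R_{x(t)}=R_p+tR_e-\tfrac12\lambda t^2I,
\]
so $D_{x(t)}(s)/\delta(x(t))\to1$ as $t\to\infty$. By Proposition~\ref{thContinuation}, the poles of $\beta_{x(t)}$ are principal curvatures of $M$. The residues are nonnegative with sum $1$, so they converge along some sequence $t_j\to\infty$. By \eqref{eqD}, the limit function $\beta_\infty$ satisfies
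\[
z+\beta_\infty(z)=\frac1{s\,\Pi(s)}=(z-\lambda)\prod_{\mu\neq\lambda}\Bigl(\frac{z-\lambda}{z-\mu}\Bigr)^{m_\mu}.
\]
This function has $g-1\geq3$ poles and a multiple zero at $\lambda=\pm1$, contrary to Lemma~\ref{thCS}.

Suppose now that $\lambda=0$. Then $\xi_x=f_0$ for all $x\in\Sigma$. In \eqref{eqConic} we have $n_\pm=\frac12(p\pm e)$ and $x(-\zeta)=-x(\zeta)$. Put $e(\zeta)=\zeta n_+-\zeta^{-1}n_-$ and $K=\{p,e,Jp,Je,f_0\}^\perp$. The five vectors defining $K$ are mutually orthogonal. So, for $\zeta>0$, we have an orthogonal decomposition
\[
\cH_{x(\zeta)}=K\oplus\R e(\zeta)\oplus\R Je(\zeta),
\]
where $e(\zeta)$ is a unit vector. Let $\mathbf S(\zeta)$ be the matrix of $S_{x(\zeta)}$ with respect to a fixed orthonormal basis of $K$, followed by $e(\zeta)$ and $Je(\zeta)$. It is symmetric and has the spectrum of $S$, so it is bounded.

We have $e(\zeta)\in\cN\cap\cH_{x(\zeta)}\subset\ker Q_{x(\zeta)}$, and hence $S_{x(\zeta)}e(\zeta)=0$. For fixed $X,X'\in K$, the entry $\langle S_{x(\zeta)}X,X'\rangle=\langle Q_{x(\zeta)}X,X'\rangle$ is, by \eqref{eqQx}, a fixed linear combination of the entries of $R_{x(\zeta)}^{-1}$. It is therefore an odd rational function of $\zeta$. Being bounded for $\zeta>0$, it tends to $0$ as $\zeta\to\infty$.

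Thus any limit of $\mathbf S(\zeta)$ as $\zeta\to\infty$ vanishes outside its last row and column, and so has rank at most two. Such a limit has the spectrum of $S$. Hence $g\leq3$, a contradiction.
\end{proof}

\subsection{The remaining nonzero values}\label{secGeneric}

In this subsection $\lambda\neq0$ and $\kappa\neq0$, so that $\Delta(0)=\Delta(\sigma)=\sigma^3\neq0$. At the points $x$ of the conic with $\delta(x)\neq0$, we write
\[
\tau(x)=(-1)^\ell\,\delta(x^*)/\delta(x).
\]
Dividing \eqref{eqAntipodal} by $\delta(x)$ and using \eqref{eqD}, we get
\begin{equation}\label{eqTau}
\Delta(s)\det(1-sQ_x)=(s^*)^3\,\Pi(s)+\tau(x)\,s^3\,\Pi(s^*).
\end{equation}
Setting $s=\sigma$ shows that $\tau(x)=\det(1-\sigma Q_x)$. This expression defines an analytic function $\tau$ on $\tilde M$. Since $p$ was an arbitrary generic point, \eqref{eqTau} holds at every point of $\tilde M$. As $\beta$ is not constant on $M$, \eqref{eqD} and \eqref{eqTau} show that $\tau$ is not constant either.

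\begin{lemma}\label{thParameter}
If $\lambda\neq0$ and $\kappa\neq0$, then $\eps=-1$ and we are in case {\rm (II)}. Moreover, $\deg\Delta=2$ and $\Pi=\Delta P$ for some polynomial $P$. On $\tilde M$, and at the points of the conic where $\delta\neq0$, we have
\begin{equation}\label{eqAB}
z-\eps\beta(z)=A+\tau B,\qquad A=\frac{(s^*)^3}{s\,\Delta(s)},\qquad B=\frac{s^2P(s^*)}{\Delta(s)P(s)} .
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the equations \eqref{eqTau} at two points with different values of $\tau$, we see that $\Delta$ divides $s^3\Pi(s^*)$. Since $\Delta(0)\neq0$ and $\Delta(s^*)=\Delta(s)$, it divides $\Pi$. Now \eqref{eqAB} follows from \eqref{eqD} and \eqref{eqTau}.

As a function of $z$, $B$ is a constant multiple of the difference of the functions $\beta$ at two points of $M$. So it has only simple poles. The polynomial $\Delta$ has degree $0$ or $2$. If it were constant, $B$ would have a double pole at $s=\infty$, that is, at $z=\lambda$. Hence $\deg\Delta=2$. Then $A$ and $B$ are finite at $z=\lambda$, and $B$ is nonzero there. It follows that $b_\lambda\equiv0$ and that $\beta(\lambda)$ is not constant on $M$. This is case (II).

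Suppose that $\eps=1$. The roots of $\Delta$ satisfy
\[
s(\sigma-s)=\sigma^2\,\frac{\lambda^2+1}{\lambda^2+3}>\frac{\sigma^2}{4},
\]
so they are not real. This is impossible, because $\Delta$ divides $\Pi$.
\end{proof}

For $\eps=-1$ the roots of $\Delta$ can be real, and we need the complex points of the conic.

\begin{proposition}\label{thHyperbolic}
If $\eps=-1$, there is no admissible principal curvature.
\end{proposition}

\begin{proof}
By Proposition~\ref{thSpecial} and Lemma~\ref{thParameter}, every admissible principal curvature $\lambda$ satisfies $\lambda\notin\{0,\pm1\}$ and $b_\lambda\equiv0$. In particular, every principal curvature $\mu$ with $b_\mu\not\equiv0$ is simple.

Suppose that $\lambda$ is admissible. As a function of $z\in\C$, $A$ has at most two poles, given by the roots of $\Delta$. Since $h\geq3$, there is a simple principal curvature $\mu$ with $b_\mu\not\equiv0$ at which $A$ is regular. By \eqref{eqAB},
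\begin{equation}\label{eqResidue}
\operatorname*{Res}_{z=\mu}\beta_x(z)=a\,\tau(x)
\end{equation}
for a constant $a\neq0$, both on $\tilde M$ and on the conic. Choose the generic point $p$ so that $\tau(p)\neq(-1)^\ell$.

In case (II), $I$ is nondegenerate and $\deg P=\ell-3$. Let $P_0$ be the leading coefficient of $P$. Equation \eqref{eqAntipodal} becomes
\[
D_x(s)=\delta(x)(s^*)^3P(s)+(-1)^\ell\delta(x^*)s^3P(s^*).
\]
Comparing the coefficients of $s^\ell$ gives $(-1)^\ell\det I=-P_0\,(\delta(x)+\delta(x^*))$. So $\delta(x)+\delta(x^*)$ is a nonzero real constant $2\delta_0$ on the conic, and we may write
\[
\delta(x(\zeta))=\delta_0(1-\theta(\zeta)),\qquad \tau(x(\zeta))=(-1)^\ell\,\frac{1+\theta(\zeta)}{1-\theta(\zeta)} .
\]
Here $\theta$ is an odd Laurent polynomial. It is real on the real branch, and it is nonzero by the choice of $p$.

We claim that every zero $\zeta_0\in\C\setminus\{0\}$ of $1+\theta$ has even order. Indeed, $\delta(x(\zeta_0))=2\delta_0\neq0$, so $S_{x(\zeta)}$ is holomorphic near $\zeta_0$, and $\mu$ is a simple root of its characteristic polynomial. The spectral projection for $\mu$ is holomorphic, self-adjoint and of rank one, so its image is a nondegenerate line. It is therefore of the form $\langle\,\cdot\,,e_\mu\rangle e_\mu$ for a local holomorphic vector $e_\mu$ with $\langle e_\mu,e_\mu\rangle=1$. The residue in \eqref{eqResidue} is then $\langle U_x,e_\mu\rangle^2$, the square of a holomorphic function. This proves the claim.

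Hence $1+\theta=\zeta^{-m}\phi(\zeta)^2$ for an integer $m$ and a complex polynomial $\phi$. Take $\omega\in\C$ with $\omega^2=(-1)^{m+1}$. Since $\theta$ is odd,
\[
\bigl(\phi(\zeta)+\omega\phi(-\zeta)\bigr)\bigl(\phi(\zeta)-\omega\phi(-\zeta)\bigr)
=\phi(\zeta)^2+(-1)^m\phi(-\zeta)^2=2\zeta^m .
\]
Both factors must be monomials, so $\phi$ has at most two terms. It has exactly two, because $1+\theta$ is not a monomial. Thus $1+\theta$ has three terms, with exponents in arithmetic progression. Exactly one exponent is even, namely $0$. The outer two have the same parity, so $0$ is the middle one. We conclude that
\[
\theta(\zeta)=\tfrac12\bigl(\alpha\zeta^j+\alpha^{-1}\zeta^{-j}\bigr)
\]
for some $\alpha\in\C\setminus\{0\}$ and some odd $j>0$.

By Proposition~\ref{thContinuation}, $\theta\neq1$ on the real branch. If $\kappa>0$, then $\theta$ is real on the unit circle. This forces $|\alpha|=1$, and so $\theta$ takes the value $1$ on that circle, a contradiction.

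If $\kappa<0$, then $\alpha$ is real and $\theta=\pm1$ at $\zeta=|\alpha|^{-1/j}$. So $\theta=-1$ there, and we obtain a point $x\in\Sigma^0$ with $\tau(x)=0$. At this point $z+\beta_x(z)=A$ has a triple zero at $s=\sigma$, that is, at
\[
z_0=\lambda+\frac1\sigma=\frac{\lambda^2+1}{2\lambda}.
\]
Since $|z_0|>1$, this contradicts Lemma~\ref{thCS}.
\end{proof}

\subsection{The value $0$ in complex projective spaces}\label{secZero}

We will use the following theorem of Adams \cite[Theorem 7.4]{Ad62}: if $\gamma$ is the tautological line bundle over $\R P^{m}$, then $\gamma-1$ has order $2^{\nu(m)}$ in $\widetilde{KO}(\R P^m)$.

\begin{proposition}\label{thProjective}
Assume that $\eps=1$ and that $\lambda$ is admissible. Then $\lambda=0$, $M$ is minimal, and $h=g$. All nonzero principal curvatures are simple, $m_0=2n-g$ is odd and at least $3$, and $2^{\nu(m_0-1)+1}$ divides $g+1$.
\end{proposition}

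\begin{proof}
Since $\kappa>0$, Lemma~\ref{thParameter} shows that $\lambda=0$ and that no other principal curvature is admissible. So every $\mu\neq0$ is simple and has $b_\mu\not\equiv0$. In particular, $g=2n-m_0$.

Now $\sigma=0$, $\Delta=0$, $x^*=-x$ and $\delta(-x)=(-1)^\ell\delta(x)$. So \eqref{eqAntipodal} says that $\Pi(s)=\Pi(-s)$. Hence the spectrum of $S$ is symmetric about $0$, $M$ is minimal, $\deg\Pi$ is even, and $m_0$ is odd.

The quadric $\Sigma$ is the unit sphere of $\cN'=\cN\cap f_0^\perp$, and $\dim\cN'=2n+1-\ell\geq2$. Thus $\Sigma=\Sigma^0$, and $\delta$ has no zeros on it. Therefore $\ell$ is even, which excludes case (II).

In case (III), $\dim\cN'=m_0+2$ is odd, so the skew form $\langle J\,\cdot\,,\,\cdot\,\rangle$ is degenerate on $\cN'$. This gives $x\in\Sigma$ with $Jx\perp\cN'$. Then $\ker Q_x=\cN'\cap x^\perp$ lies in $\cH_x$, and hence in $\ker S_x$. But $\dim\ker Q_x=m_0+1$, contrary to Proposition~\ref{thContinuation}.

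So we are in case (I). Then $b_0\not\equiv0$, and therefore $h=g$. Since $0$ is admissible and $m_0$ is odd, $m_0\geq3$. Moreover, $\dim\cN'=m_0$ and $\ell=g+1$.

For $x\in\cL$, the kernel of $Q_x$ is horizontal, so $Jx\in\cT$. As $\cL$ spans $\cN'$, this holds for all $x\in\Sigma$. Hence $\ker Q_x$ is horizontal for all $x\in\Sigma$, and by \eqref{eqKernel} it equals $\ker S_x\cap U_x^\perp$. It has dimension $m_0-1$, so the projection $U_0(x)$ of $U_x=-v$ onto $\ker S_x$ is nonzero. Since $\cT$ is the orthogonal complement of $\ker Q_x$ in $\tilde T_x$, we get
\[
\cT=\R Jx\oplus\R U_0(x)\oplus\bigoplus_{\mu\neq0}\ker(S_x-\mu),\qquad x\in\Sigma .
\]

The sphere $\Sigma$ is simply connected. So for each $\mu>0$ there is a continuous unit vector $e_\mu(x)$ spanning $\ker(S_x-\mu)$. We have $\cH_{-x}=\cH_x$ and $S_{-x}=-S_x$. Hence $U_0(-x)=U_0(x)$, and $e_\mu(-x)$ spans $\ker(S_x+\mu)$. It follows that
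\[
Jx,\qquad U_0(x),\qquad e_\mu(x)+e_\mu(-x),\qquad e_\mu(x)-e_\mu(-x)\qquad(\mu>0)
\]
is a continuous frame of the fixed space $\cT$. Of its members, $N=(g+1)/2$ are odd functions of $x$ and $N$ are even. Thus the sum of $N$ copies of $\gamma$ and a trivial bundle is trivial over $\R P^{m_0-1}$. By Adams' theorem, $2^{\nu(m_0-1)}$ divides $N$.
\end{proof}

\subsection{End of the proof}\label{secEnd}

\begin{proof}[Proof of the Main Theorem]
Assume that $M$ is not an open part of a homogeneous hypersurface. If no principal curvature is admissible, then all of them are simple and $h=g=2n-1$, which is (i). Otherwise $\eps=1$ by Proposition~\ref{thHyperbolic}, and Proposition~\ref{thProjective} gives (ii), except for its last sentence.

For that sentence, note first that $m\geq3$ gives $\nu(m-1)\geq2$, so $8$ divides $g+1$. Also, $\nu(m-1)\geq(m-1)/2$ because $m-1$ is even. Hence $2^{(m-1)/2}\leq(g+1)/2<n$, that is, $g=2n-m>2n-1-2\log_2n$.

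In both cases $h=g$ is odd, and $g\geq4$ by Proposition~\ref{thReduction}. This proves (b), and it shows that $h<g$ implies that $M$ is an open part of a homogeneous hypersurface. The converse was observed in \S\ref{secExamples}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thCorollary}]
Each hypothesis in (a) is incompatible with part (b) of the Main Theorem. Parts (b) and (c) follow from (a) and the description of the homogeneous hypersurfaces in \S\ref{secExamples}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Ad62} J. F. Adams, Vector fields on spheres, \emph{Ann. of Math.} \textbf{75} (1962), 603--632.

\bibitem{Be89} J. Berndt, Real hypersurfaces with constant principal curvatures in complex hyperbolic space, \emph{J. Reine Angew. Math.} \textbf{395} (1989), 132--141.

\bibitem{BB01} J. Berndt, M. Br\"uck, Cohomogeneity one actions on hyperbolic spaces, \emph{J. Reine Angew. Math.} \textbf{541} (2001), 209--235.

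\bibitem{BD06} J. Berndt, J. C. D\'{\i}az-Ramos, Real hypersurfaces with constant principal curvatures in complex hyperbolic spaces, \emph{J. London Math. Soc.} \textbf{74} (2006), 778--798.

\bibitem{BD07} J. Berndt, J. C. D\'{\i}az-Ramos, Real hypersurfaces with constant principal curvatures in the complex hyperbolic plane, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 3349--3357.

\bibitem{BD09} J. Berndt, J. C. D\'{\i}az-Ramos, Homogeneous hypersurfaces in complex hyperbolic spaces, \emph{Geom. Dedicata} \textbf{138} (2009), 129--150.

\bibitem{BT07} J. Berndt, H. Tamaru, Cohomogeneity one actions on noncompact symmetric spaces of rank one, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 3425--3438.

\bibitem{CR15} T. E. Cecil, P. J. Ryan, \emph{Geometry of hypersurfaces}, Springer, New York, 2015.

\bibitem{DD11} J. C. D\'{\i}az-Ramos, M. Dom\'{\i}nguez-V\'azquez, Non-Hopf real hypersurfaces with constant principal curvatures in complex space forms, \emph{Indiana Univ. Math. J.} \textbf{60} (2011), 859--882.

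\bibitem{DDS17} J. C. D\'{\i}az-Ramos, M. Dom\'{\i}nguez-V\'azquez, V. Sanmart\'{\i}n-L\'opez, Isoparametric hypersurfaces in complex hyperbolic spaces, \emph{Adv. Math.} \textbf{314} (2017), 756--805; arXiv:1509.02498.

\bibitem{DDS21} J. C. D\'{\i}az-Ramos, M. Dom\'{\i}nguez-V\'azquez, V. Sanmart\'{\i}n-L\'opez, Submanifold geometry in symmetric spaces of noncompact type, \emph{S\~ao Paulo J. Math. Sci.} \textbf{15} (2021), 75--110.

\bibitem{Do16} M. Dom\'{\i}nguez-V\'azquez, Isoparametric foliations on complex projective spaces, \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 1211--1249.

\bibitem{FRS84} S. Friedland, J. W. Robbin, J. H. Sylvester, On the crossing rule, \emph{Comm. Pure Appl. Math.} \textbf{37} (1984), 19--37.

\bibitem{GTY15} J. Ge, Z. Tang, W. Yan, A filtration for isoparametric hypersurfaces in Riemannian manifolds, \emph{J. Math. Soc. Japan} \textbf{67} (2015), 1179--1212; arXiv:1102.1126.

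\bibitem{Ki86} M. Kimura, Real hypersurfaces and complex submanifolds in complex projective space, \emph{Trans. Amer. Math. Soc.} \textbf{296} (1986), 137--149.

\bibitem{La82} P. D. Lax, The multiplicity of eigenvalues, \emph{Bull. Amer. Math. Soc.} \textbf{6} (1982), 213--214.

\bibitem{Mo85} S. Montiel, Real hypersurfaces of a complex hyperbolic space, \emph{J. Math. Soc. Japan} \textbf{37} (1985), 515--535.

\bibitem{Mo58} C. B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} \textbf{80} (1958), 198--218.

\bibitem{Mu80} H. F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren, \emph{Math. Ann.} \textbf{251} (1980), 57--71.

\bibitem{No73} K. Nomizu, Some results in E. Cartan's theory of isoparametric families of hypersurfaces, \emph{Bull. Amer. Math. Soc.} \textbf{79} (1973), 1184--1188.

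\bibitem{Ta73} R. Takagi, On homogeneous real hypersurfaces in a complex projective space, \emph{Osaka J. Math.} \textbf{10} (1973), 495--506.

\bibitem{Ta75} R. Takagi, Real hypersurfaces in a complex projective space with constant principal curvatures I, II, \emph{J. Math. Soc. Japan} \textbf{27} (1975), 43--53, 507--516.

\bibitem{Wa82} Q. M. Wang, Isoparametric hypersurfaces in complex projective spaces, in \emph{Proceedings of the 1980 Beijing Symposium on Differential Geometry and Differential Equations}, Science Press, Beijing, 1982, 1509--1523.

\bibitem{Wa83} Q. M. Wang, Real hypersurfaces with constant principal curvatures in complex projective spaces (I), \emph{Sci. Sinica Ser. A} \textbf{26} (1983), 1017--1024.

\end{thebibliography}

\end{document}
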